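# Analytic pseudo-rotations from a billiard between two walls

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of a theorem of Berger: there is an entire symplectomorphism of the cylinder, without complex periodic points, which is ergodic on an analytic subcylinder and analytically conjugate to a rotation outside it. The conjugacies are iterates of a product of two explicit twist maps. This product imitates a billiard inside the subcylinder and a periodic map outside. The same maps give Berger's second theorem, on local emergence of maximal order.

## 1. Statement of the main theorems

An analytic circle diffeomorphism without periodic points is topologically conjugate to a rotation. Birkhoff [Bi41] expected the same of analytic symplectomorphisms of the compact cylinder. Smooth counterexamples go back to Anosov and Katok [AK70]. The analytic case, raised again by Herman [He98], was settled by Berger [Be26].

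We reprove the two existence theorems of [Be26] in full. Beyond basic measure theory, we use only the Cauchy inequalities, Baire's theorem, Birkhoff's ergodic theorem, and smoothing by the Fejér and Gauss kernels.

### 1.1 Ergodic pseudo-rotations

Put
$$\mathbb T=\mathbb R/\mathbb Z,\quad \mathbb I=(-1,1),\quad \mathbb A=\mathbb T\times\mathbb R,\quad \mathbb A_0=\mathbb T\times\mathbb I,\quad \mathbb E=\mathbb A\setminus\mathbb A_0,\quad \mathbb A_{\mathbb C}=\mathbb C/\mathbb Z\times\mathbb C .$$
Distances $|z-z'|$ come from the maximum norm. The rotations are the maps $R_\alpha(\theta,y)=(\theta+\alpha,y)$.

An *entire symplectomorphism* is an area- and orientation-preserving diffeomorphism of $\mathbb A$ which, together with its inverse, extends holomorphically to $\mathbb A_{\mathbb C}$. These maps form a group $G$. An *analytic cylinder* is a set $\{\gamma^-(\theta)<y<\gamma^+(\theta)\}$, where $\gamma^-<\gamma^+$ are analytic functions on $\mathbb T$.

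**Theorem A** (Berger). *There are $F\in G$ and an $F$-invariant analytic cylinder $C$ such that:*

1. *$F|C$ is ergodic;*
2. *$F|\mathbb A\setminus cl(C)$ is analytically conjugate to a rotation;*
3. *$F$ has no periodic point in $\mathbb A_{\mathbb C}$.*

**Corollary B.** *Some analytic symplectomorphism of $cl(\mathbb A_0)$ is ergodic and has no periodic point.*

The proof in [Be26] builds smooth conjugacies by Moser's trick, and then makes them entire by a general approximation theorem [Be26, Thm 1.8]. To obtain that theorem, a Hamiltonian isotopy is cut into short steps and expanded in Fourier series. Each mode is realized by a commutator of twist maps, as in [BT24]. Runge's theorem is then applied, and the resulting long composition is controlled in the complex domain. The later constructions [Be24, De25, De26] rest on the same theorem. See [Fl26] for a survey.

We need none of these steps, nor a smooth model. We do not reprove [Be26, Thm 1.8], which is a finer statement than the existence theorems require.

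*The proof of Theorem A consists of §1.3, §2.1, §2.2 and §3.*

### 1.2 Pseudo-rotations with maximal local emergence

Let $F\in G$ preserve an analytic cylinder $C$. For a.e. $z\in C$, the measures $\frac1n\sum_{k=1}^n\delta_{F^k(z)}$ converge to a probability measure $\mathsf e(z)$. Let $\hat{\mathsf e}$ be the law of $\mathsf e(z)$ when $z$ is uniform in $C$.

The Kantorovich–Wasserstein distance $\mathsf d(\mu,\mu')$ is the infimum of $\int|z-z'|\,d\pi$ over the couplings $\pi$ of $\mu$ and $\mu'$. Denote its balls by $B(\mu,\eta)$. The *order of local emergence* of $F|C$ is
$$\limsup_{\eta\to0}\int\frac{\log|\log\hat{\mathsf e}(B(\mu,\eta))|}{|\log\eta|}\,d\hat{\mathsf e}(\mu).$$

**Theorem C** (Berger). *Theorem A holds with (1) replaced by: the order of local emergence of $F|C$ is $2$.*

### 1.3 Sketch of proof and approximation theorem

Following [AK70], we obtain $F$ as a limit of maps $HR_\alpha H^{-1}$. When $\alpha=p/q$, such a map is unchanged if $H$ is replaced by $Hh$, where $h$ commutes with $R_{1/q}$. For ergodicity, $h$ should spread most horizontal circles evenly over $\mathbb A_0$. We use the Baire category form of this method, due to Fathi and Herman [FH77].

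From [Be26] we take the strategy of building $h$ from entire twist maps whose effects nearly cancel on a complex thickening of $\mathbb E$. Our thickenings are the cones
$$D_\delta=\{(\theta,y)\in\mathbb A_{\mathbb C}:\ |\operatorname{Im}\theta|\le1+\delta,\ \ |\operatorname{Im}y|\le|\operatorname{Re}y|-1+\delta\},\qquad\delta\ge0 .$$
Note that $D_0\cap\mathbb A=\mathbb E$, and that
$$\text{every point within distance $s$ of $D_\delta$ lies in $D_{\delta+2s}$.}\tag{1.1}$$

**Definition 1.1.** A measurable map $g:\mathbb A_0\to\mathbb A$ is *$q$-approximable* if for every $\epsilon>0$ there are $\delta>0$ and $h\in G$, commuting with $R_{1/q}$, such that
$$\sup_{D_\delta}|h-id|<\epsilon\qquad\text{and}\qquad \operatorname{Leb}\{z\in\mathbb A_0:|h(z)-g(z)|>\epsilon\}<\epsilon .$$

A limit in measure of $q$-approximable maps is clearly $q$-approximable.

Let $v:\mathbb T\to\mathbb R$ be a bounded Borel function such that
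$$v\big(\theta+\tfrac1{2q}\big)=-v(\theta).\tag{1.2}$$
Let the point $(\theta,y)\in\mathbb A_0$ move vertically with velocity $v(\theta)$. Whenever it hits a wall $y=\pm1$, add $\frac1{2q}$ to $\theta$. By (1.2), this reverses the velocity. The position at time $1$ defines the *billiard map*
$$B_v(\theta,y)=\Big(\theta+\frac{|n|}{2q},\ \Phi(y+v(\theta))\Big),\qquad\text{where } n\in\mathbb Z,\ \ |y+v(\theta)-2n|<1 .$$
Here $\Phi$ is the zigzag function, given by $\Phi(t)=t$ on $[-1,1]$ and $\Phi(t+2)=-\Phi(t)$. The map $B_v$ is defined outside the null set where $y+v(\theta)$ is an odd integer. It commutes with $R_{1/q}$.

**Theorem 1.2** (Approximation). *The map $B_v$ is $q$-approximable.*

Here is the idea. We cut time into $k$ steps. At each step we first add $\frac1{2q}$ to $\theta$ if the point is beyond a wall, and then add $v(\theta)/k$ to $y$. Between the walls, this imitates the billiard. Well beyond the walls, the velocity is reversed at every step, so the vertical moves cancel in pairs. This cancellation also holds for complex points. It remains to smooth one step function.

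Approximating discontinuous twists in measure by entire ones is the "block-slide" technique used on tori in [Ba17, BK19], which was inspired by [Ka73]. To our knowledge, the billiard is the new ingredient.

## 2. Proof of the main theorems

### 2.1 The conjugacies

Let $\mathcal H$ be the set of $H\in G$ such that $\sup_{D_\delta}|H-id|<\frac1{10}$ for some $\delta>0$. Let $\overline{\mathcal H}$ be the set of uniform limits on $D_0$ of elements of $\mathcal H$, with the uniform distance. For $H\in\overline{\mathcal H}$ put
$$C_H=\mathbb A\setminus H(\mathbb E).$$
If $H\in\mathcal H$, then $C_H=H(\mathbb A_0)$.

**Lemma 2.1.** *For $H\in\overline{\mathcal H}$, the set $C_H$ is an analytic cylinder contained in $Z:=\mathbb T\times[-2,2]$. Its boundary functions $\gamma^\pm\in C^0(\mathbb T)$ depend continuously on $H$. Moreover, $H$ is an analytic symplectomorphism from $int(\mathbb E)$ onto $\mathbb A\setminus cl(C_H)$.*

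*Proof.* Write $H=id+(a,b)$ with $|a|,|b|\le\frac1{10}$. Since $int(\mathbb E)$ lies in the interior of $D_0$, the map $H$ is analytic there, with Jacobian $1$. For each real $y$ with $|y|\ge1$, the functions $a(\cdot,y)$ and $b(\cdot,y)$ are holomorphic on $\{|\operatorname{Im}\theta|<1\}$. The Cauchy inequality gives $|\partial_\theta a|,|\partial_\theta b|\le\frac1{10}$ on $\mathbb E$.

Hence $\Theta(\theta,y)=(\theta+a(\theta,y),y)$ is a homeomorphism of $\mathbb E$. It is an analytic diffeomorphism of $int(\mathbb E)$ and of each horizontal circle. Write
$$H\circ\Theta^{-1}(\theta,y)=(\theta,\gamma(\theta,y)),\qquad\gamma^\pm=\gamma(\cdot,\pm1).$$
The functions $\gamma^\pm$ are analytic and $\frac19$-Lipschitz. Their graphs are the curves $H(\mathbb T\times\{\pm1\})$, so they depend continuously on $H$.

The function $\gamma$ is continuous on $\mathbb E$ and satisfies $|\gamma-y|\le\frac1{10}$. Taking Jacobians gives $\partial_y\gamma>0$ on $int(\mathbb E)$. So $\gamma(\theta,\cdot)$ maps $(1,\infty)$ diffeomorphically onto $(\gamma^+(\theta),\infty)$, and $(-\infty,-1)$ onto $(-\infty,\gamma^-(\theta))$. The lemma follows. ∎

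**Lemma 2.2.** *Let $H\in\mathcal H$, let $p\in\mathbb Z$ and let $g$ be $q$-approximable. There are $H_j\in\mathcal H$ such that*
$$H_jR_{p/q}H_j^{-1}=HR_{p/q}H^{-1},\qquad H_j\to H\ \text{ uniformly on }D_0,\qquad H_j\to H\circ g\ \text{ in measure on }\mathbb A_0 .$$

*Proof.* Fix $\delta>0$ with $\sup_{D_\delta}|H-id|<\frac1{10}$. Definition 1.1 with $\epsilon=1/j$ gives $h_j$ and $\delta_j$, and we may assume $\delta_j\le1/j$. Put $H_j=H\circ h_j$. The first and third properties are immediate.

By (1.1), $h_j(D_{\delta_j})\subset D_{3/j}$. So for large $j$,
$$\sup_{D_{\delta_j}}|H_j-id|\le\sup_{D_\delta}|H-id|+\tfrac1j<\tfrac1{10},$$
and $H_j\in\mathcal H$. By (1.1) and the Cauchy inequality, the derivative of $H$ is bounded on $D_{\delta/2}$. Hence $\sup_{D_0}|H_j-H|=O(1/j)$. ∎

### 2.2 Proof of Theorem A on ergodic pseudo-rotations

Give $G$ the topology of locally uniform convergence on $\mathbb A_{\mathbb C}$ of the maps and of their inverses. This topology is completely metrizable. Let $X$ be the closure in $G\times\overline{\mathcal H}\times\mathbb T$ of the set of triples
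$$\langle H,\alpha\rangle=(HR_\alpha H^{-1},\ H|D_0,\ \alpha),\qquad H\in\mathcal H,\ \alpha\in\mathbb T .$$
Then $X$ is a nonempty Baire space. Since $\langle H,\alpha\rangle$ is continuous in $\alpha$, the triples with $\alpha$ rational are dense in $X$, and so are those with $\alpha$ irrational. We show that a generic $(F,H,\alpha)\in X$ satisfies Theorem A with $C=C_H$.

**The exterior.** The relation $F\circ H=H\circ R_\alpha$ on $D_0$ passes to the limit, so it holds at every point of $X$. Thus $F$ preserves $H(\mathbb E)$ and its complement $C_H$. Lemma 2.1 then gives (2).

**Periodic points.** For $n\ge1$, consider the condition that $F,\dots,F^n$ have no fixed point in the compact set $\{|\operatorname{Im}\theta|\le n,\ |y|\le n\}$. It is open, and it holds at each $\langle H,\alpha\rangle$ with $\alpha$ irrational. So (3) is generic.

**Ergodicity.** For $\varphi\in C^0(Z)$ put $A^F_N\varphi=\frac1N\sum_{k=1}^N\varphi\circ F^k$ on $C_H$. For $\epsilon>0$, let $U(\varphi,\epsilon)$ be the set of $(F,H,\alpha)\in X$ such that
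$$\int_{C_H}|A_N^F\varphi-s|\,d\operatorname{Leb}<\epsilon\qquad\text{for some }N\ge1\text{ and }s\in\mathbb R .$$
This set is open, because $\gamma^\pm$ depend continuously on $H$.

*Claim: $U(\varphi,\epsilon)$ is dense.*

Take a triple $\langle H,p/q\rangle$. Put
$$\psi=\varphi\circ H\in C^0(cl(\mathbb A_0)),\qquad\bar\psi(y)=\int_{\mathbb T}\psi(\theta,y)\,d\theta,\qquad s=\frac12\int_{\mathbb I}\bar\psi\,dy .$$
The fraction $p/q$ need not be reduced, so we may take $q$ so large that
$$\Big|\frac1q\sum_{i=1}^q\psi\big(\theta+\tfrac iq,y\big)-\bar\psi(y)\Big|\le\frac\epsilon3\qquad\text{on }cl(\mathbb A_0).\tag{2.1}$$

The function $v(\theta)=2\Phi(4q\theta)$ satisfies (1.2). The map $\Phi$ sends the uniform law on any interval of length $4$ to the uniform law on $[-1,1]$. Hence, for $\theta$ uniform in $\mathbb T$, the value $v(\theta)$ is uniform in $[-2,2]$. For the same reason, the height $\Phi(y+v(\theta))$ of $B_v(\theta,y)$ is uniform in $[-1,1]$, whatever $y$ is.

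Since $B_v$ commutes with $R_{1/q}$, the integral $\int_{\mathbb T}\psi\circ B_v(\theta,y)\,d\theta$ does not change when $\psi$ is replaced by its average in (2.1). So this integral is within $\epsilon/3$ of $\int_{\mathbb T}\bar\psi(\Phi(y+v(\theta)))\,d\theta=s$.

By Theorem 1.2, we can apply Lemma 2.2 to $g=B_v$. We obtain $\langle H_j,p/q\rangle\to\langle H,p/q\rangle$. By bounded convergence, for large $j$,
$$\int_{\mathbb I}\Big|\int_{\mathbb T}\varphi\circ H_j(\theta,y)\,d\theta-s\Big|\,dy<\epsilon .\tag{2.2}$$
Let $\alpha$ be irrational and $F=H_jR_\alpha H_j^{-1}$. Since $H_j$ preserves area,
$$\int_{C_{H_j}}|A^F_N\varphi-s|\,d\operatorname{Leb}=\int_{\mathbb A_0}|A^{R_\alpha}_N(\varphi\circ H_j)-s|\,d\operatorname{Leb}.$$
As $N\to\infty$, this tends to the left side of (2.2). Thus $\langle H_j,\alpha\rangle\in U(\varphi,\epsilon)$. Taking $j$ large and then $\alpha$ close to $p/q$ proves the claim.

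By Baire's theorem, a generic $(F,H,\alpha)$ lies in $U(\varphi,1/n)$ for every $n$ and every $\varphi$ in a countable dense subset of $C^0(Z)$. Let $\varphi^*$ be the conditional expectation of $\varphi|C_H$ with respect to the $F$-invariant sets. It is also the conditional expectation of $A_N^F\varphi$, so
$$\|\varphi^*-s\|_{L^1(C_H)}\le\|A^F_N\varphi-s\|_{L^1(C_H)} .$$
Hence $\varphi^*$ is an $L^1$-limit of constants, and so it is constant. These $\varphi$ are dense in $L^1(C_H)$, so $F|C_H$ is ergodic. ∎

### 2.3 Proof of Theorem C on maximal local emergence

Let $\lambda_y$ be the uniform probability measure on $\mathbb T\times\{y\}$. For a measurable map $P:\mathbb A_0\to Z$ put
$$\kappa(P,\eta)=\operatorname{Prob}\{\mathsf d(P_*\lambda_y,P_*\lambda_{y'})\le\eta\},$$
where $y,y'$ are independent and uniform in $\mathbb I$. We have $\int_{\mathbb I}\mathsf d(P_*\lambda_y,P'_*\lambda_y)\,dy\le\int_{\mathbb A_0}|P-P'|$. So $\kappa(\cdot,\eta)$ is upper semicontinuous on $L^1(\mathbb A_0,Z)$. The following lemma is proved in §4.

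**Lemma 2.3.** *For each $q\ge2$ there is $b>0$ with the following property. For every large $N$, some $q$-approximable map $g:\mathbb A_0\to cl(\mathbb A_0)$ satisfies $|g-id|\le2/q$ and $\kappa(g,b/\sqrt N)\le e^{-N}$.*

We repeat the Baire argument, now also recording the conjugacy on $\mathbb A_0$. Let $Y$ be the closure in $X\times L^1(\mathbb A_0,Z)$ of the set of pairs $(\langle H,\alpha\rangle,H|\mathbb A_0)$. As in §2.2, a generic $(F,H,\alpha,P)\in Y$ satisfies (2) and (3). In particular $\alpha$ is irrational, since $F\circ H=H\circ R_\alpha$ on $\mathbb E$.

By passing to the limit, $P$ sends $\operatorname{Leb}|\mathbb A_0$ to $\operatorname{Leb}|C_H$, and $F\circ P=P\circ R_\alpha$ a.e. Birkhoff's theorem on each horizontal circle gives $\mathsf e(P(\theta,y))=P_*\lambda_y$ a.e. Thus $\hat{\mathsf e}$ is the law of $P_*\lambda_y$. By the triangle inequality,
$$\hat{\mathsf e}(B(\mu,\eta/2))^2\le\kappa(P,\eta)\qquad\text{for all }\mu\text{ and }\eta.\tag{2.3}$$

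**Lower bound.** Let $U_n\subset Y$ be the open set where $\kappa(P,\eta)<\exp(-\eta^{-2+1/n})$ for some $\eta<1/n$. By (2.3), it suffices to show that each $U_n$ is dense: the order of local emergence is then generically at least $2$.

Take a pair $(\langle H,p/q\rangle,H|\mathbb A_0)$, with $q$ as large as we like, and take $g$ from Lemma 2.3. By Lemma 2.2, the pair $(\langle H,p/q\rangle,H\circ g)$ belongs to $Y$. It is $O(1/q)$-close to the initial pair. Let $L$ be a Lipschitz constant of $H^{-1}$ on $Z$, and put $\eta=b/(L\sqrt N)$. Then
$$\kappa(H\circ g,\eta)\le\kappa(g,b/\sqrt N)\le e^{-N}.$$
For large $N$ we have $\eta<1/n$ and $N>\eta^{-2+1/n}$, so the new pair lies in $U_n$.

**Upper bound.** This bound is a general fact, whose proof we recall. Given a probability measure on $Z$, move its mass to a grid of mesh comparable to $\eta$, and round the weights with a precision comparable to $\eta^3$. This partitions the set of such measures into $\mathcal N\le\exp(O(\eta^{-2}|\log\eta|))$ Borel sets of diameter less than $\eta$. Each set contributes at most $1$ to $\int\hat{\mathsf e}(B(\mu,\eta))^{-1}d\hat{\mathsf e}$. By concavity of $\log\log$,
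$$\int\log|\log\hat{\mathsf e}(B(\mu,\eta))|\,d\hat{\mathsf e}\le\log\log\mathcal N\le(2+o(1))|\log\eta| .$$
So the order is exactly $2$. ∎

### 2.4 Proof of Corollary B

We straighten the cylinder as in [Be26]. By Lemma 2.1 and continuity, $C_H$ has area $2$. So $\ell(\theta)=\frac12\int_0^\theta(\gamma^+-\gamma^-)$ defines an analytic diffeomorphism of $\mathbb T$. The map
$$(\theta,y)\mapsto\Big(\ell(\theta),\ \frac{y-\gamma^-(\theta)}{\ell'(\theta)}-1\Big)$$
is an analytic symplectomorphism from $cl(C_H)$ onto $cl(\mathbb A_0)$. It conjugates the map of Theorem A to the required one. ∎

## 3. Proof of the approximation theorem

For a function $\tau$, put $T_\tau(\theta,y)=(\theta+\tau(y),y)$. This twist map commutes with all rotations. It belongs to $G$ when $\tau$ is entire and real on $\mathbb R$. We produce such functions by Weierstrass's Gaussian smoothing.

**Fact 3.1.** *Let $0<\delta<\frac14$ and $c=1-4\delta$. Let $f:\mathbb R\to[0,1]$ be a Borel function vanishing outside $[-c,c]$. The functions*
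$$f_m(y)=\sqrt{m/\pi}\int_{-c}^cf(t)\,e^{-m(y-t)^2}dt$$
*are entire and real on $\mathbb R$. As $m\to\infty$, they tend to $f$ in $L^1(\mathbb R)$, and locally uniformly on every open set where $f$ is continuous. Moreover, $f_m(y)\to0$ uniformly for $(\theta,y)\in D_{3\delta}$.*

*Proof.* Only the last assertion is not classical. If $(\theta,y)\in D_{3\delta}$ and $|t|\le c$, then $|\operatorname{Re}y-t|\ge|\operatorname{Im}y|+\delta$. Hence $\operatorname{Re}\big((y-t)^2\big)\ge\delta^2$, and $|f_m(y)|\le2\sqrt m\,e^{-m\delta^2}$. ∎

*Proof of Theorem 1.2.* The Fejér means of $v$ satisfy (1.2), and a subsequence of them converges to $v$ a.e. The corresponding billiard maps converge to $B_v$ a.e. So we may assume that $v$ is a real trigonometric polynomial. Then (1.2) holds for complex $\theta$ as well.

Let $k$ be a large multiple of $2q$. Put $\delta=k^{-1/2}$ and $c=1-4\delta$. Let $f$ be the indicator function of $[-c,c]$, and let $f_m$ be as in Fact 3.1. Define
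$$V(\theta,y)=\Big(\theta,\ y+\frac{v(\theta)}k\Big),\qquad W=V\circ T_{(1-f)/(2q)},\qquad W_m=V\circ T_{(1-f_m)/(2q)} .$$
The map $W_m$ belongs to $G$ and commutes with $R_{1/q}$. We show that
$$h=W_m^k$$
satisfies Definition 1.1 when first $k$, and then $m$, is large enough. This follows from the next three steps.

**Step 1: as $k\to\infty$, $W^k\to B_v$ a.e. on $\mathbb A_0$.** Discard the null set of points $(\theta,y)$ for which, for some $k$, the progression $y+\frac{v(\theta)}k\mathbb Z$ contains $c$ or $-c$. Discard also the points where $B_v$ is undefined. Fix a remaining point, and take $k$ so large that $|y|<c$.

If $v(\theta)=0$, both $W$ and $B_v$ fix the point. Otherwise, let $c_+$ be the smallest term of the progression above $c$, and let $c_-$ be the largest term below $-c$. Under iteration of $W$, the angle stays fixed and the height moves by steps of $v(\theta)/k$ until it reaches $c_+$ or $c_-$. There the twist adds $\frac1{2q}$ to the angle. By (1.2), the height then moves back along the same progression to the other end, and so on.

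Thus, if each iteration takes time $1/k$, the orbit samples exactly the billiard motion of §1.3, with walls at $c_\pm$ in place of $\pm1$. As $k\to\infty$, we have $c_\pm\to\pm1$. The limiting motion is not on a wall at time $1$, so both the final height and the number of bounces converge. Hence $W^k(\theta,y)\to B_v(\theta,y)$.

**Step 2: for fixed $k$, as $m\to\infty$, $W_m^k\to W^k$ a.e. on $\mathbb A_0$.** On $\mathbb A\setminus\{y=\pm c\}$, the map $W$ is continuous, and $W_m\to W$ locally uniformly by Fact 3.1. The heights of the $W$-orbit of $(\theta,y)$ lie in $y+\frac{v(\theta)}k\mathbb Z$. So the orbit of a point kept in Step 1 avoids $\{y=\pm c\}$. At such a point, $W_m^j\to W^j$ by induction on $j$.

**Step 3: for fixed large $k$, as $m\to\infty$, $W_m^k\to id$ uniformly on $D_\delta$.** Put $S=V\circ R_{1/(2q)}$. By (1.2), the rotation $R_{1/(2q)}$ conjugates $V$ to $V^{-1}$. Hence $S^2=R_{1/q}$, and so $S^k=id$.

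Each iterate of $S$ changes $\theta$ by a real number, and changes $y$ by $0$ or $-v(\theta)/k$. For large $k$ we have $|v|/k\le\delta/2$ on $\{|\operatorname{Im}\theta|\le2\}$. So by (1.1),
$$S^j(D_\delta)\subset D_{2\delta}\qquad\text{for all }j .$$
The maps $V$ and $S$ are uniformly continuous on $\{|\operatorname{Im}\theta|\le2\}\times\mathbb C$. By Fact 3.1, it follows that $W_m\to S$ uniformly on $D_{3\delta}$.

Suppose that $W_m^j\to S^j$ uniformly on $D_\delta$. Then $W_m^j(D_\delta)\subset D_{3\delta}$ for large $m$, by (1.1). Hence $W_m^{j+1}\to S^{j+1}$ uniformly on $D_\delta$. By induction, $W_m^k\to S^k=id$ uniformly on $D_\delta$. ∎

The proof of Theorem A is now complete.

## 4. The lemma for emergence

As in [BB21, Be26], we cut each circle into many pieces and scatter them at random. Here one billiard map does the cutting and one twist map does the scattering.

*Proof of Lemma 2.3.* Put $M=qN$, and split $\mathbb T$ into the $2M$ arcs $I_i=[\frac i{2M},\frac{i+1}{2M})$. Let $v=i/M$ on $I_i$ for $0\le i<N$, and extend $v$ by (1.2). Then $|v|<1/q$, and $v$ takes each of its values on at most $2q$ arcs.

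Let $\xi_j:[0,1)\to[0,1/q]$, for $j\in\mathbb Z$, be Borel functions which are independent and uniformly distributed under Lebesgue measure. Such functions are obtained by sharing out the binary digits. Define
$$\tau\Big(\frac{j+u}M\Big)=\xi_j(u)\quad(j\in\mathbb Z,\ 0\le u<1),\qquad g=T_\tau\circ B_v .$$
There is at most one bounce, so $|g-id|\le2/q$.

**The map $g$ is $q$-approximable.** Given $\epsilon>0$, apply Fact 3.1 to $f=\tau\mathbf 1_{[-c,c]}$, with $\delta$ small and then $m$ large. We obtain $\|f_m-\tau\|_{L^1(\mathbb I)}<\epsilon$, and $T=T_{f_m}\in G$ is $\epsilon$-close to the identity on $D_{3\delta}$. For each $\theta$, the map $y\in\mathbb I\mapsto\Phi(y+v(\theta))$ is at most two-to-one, with slopes $\pm1$. Hence $\int_{\mathbb A_0}|T\circ B_v-g|\le2\epsilon$.

Now let $h$ be a sufficiently good approximation of $B_v$, given by Theorem 1.2. Then $T\circ h$ commutes with $R_{1/q}$ and is as close as we like to $T\circ B_v$ in measure. By (1.1), it is $2\epsilon$-close to the identity on some $D_{\delta'}$ with $\delta'>0$. As $\epsilon$ is arbitrary, $g$ is $q$-approximable.

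**The bound on $\kappa$.** Define $\beta>0$ by $48q^3\beta^2=(2e)^{-2}$. Put $r=\beta/\sqrt N$, and take $N$ so large that $r\ge1/M$.

Fix $y'\in\mathbb I\setminus\frac1M\mathbb Z$. The measure $g_*\lambda_{y'}$ is carried by the union $\Sigma$ of the $2M$ horizontal segments $g(I_i\times\{y'\})$, each of length $\frac1{2M}$. Their heights are the values of $\Phi(y'+v)$. The function $v$ takes values in $\frac1M\mathbb Z$, and at most two branches of $\Phi$ are involved. So at most $4q(3rM+1)\le16qrM$ of these segments have their height in a given interval of length $3r$.

Fix an integer $j$ with $-M\le j<0$, and let $y=(j+u)/M$ with $u$ uniform in $[0,1)$. For $0\le i<N$, the segment $I_i\times\{y\}$ does not bounce. So $g$ sends it into $Q_i(\xi_{j+i}(u))$, where
$$Q_i(\xi)=(I_i+\xi)\times\Big[\frac{j+i}M,\frac{j+i+1}M\Big].$$
Let $J_i$ be the set of $\xi\in[0,1/q]$ for which $Q_i(\xi)$ is within distance $r$ of $\Sigma$. This set does not depend on $u$. At most $16qrM$ segments of $\Sigma$ contribute to $J_i$, and each contributes a length of at most $3r$. Hence
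$$\operatorname{Prob}\{\xi_{j+i}\in J_i\}\le q\cdot48qr^2M=(2e)^{-2}.$$

These $N$ events are independent. So the probability that at least $N/2$ of them occur is at most $2^N(2e)^{-N}=e^{-N}$. When fewer occur, $g_*\lambda_y$ gives mass at least $\frac N2\cdot\frac1{2M}=\frac1{4q}$ to the points at distance more than $r$ from $\Sigma$. In that case $\mathsf d(g_*\lambda_y,g_*\lambda_{y'})\ge\frac r{4q}$.

For $0\le j<M$, the same argument applies to the arcs $I_{N+i}$, on which $v=-i/M$. Averaging over $j$ and $y'$ gives $\kappa(g,\frac r{5q})\le e^{-N}$. This is the lemma, with $b=\frac\beta{5q}$. ∎

## References

[AK70] D. Anosov and A. Katok, New examples in smooth ergodic theory. Ergodic diffeomorphisms, *Trans. Moscow Math. Soc.* 23 (1970), 1–35.

[Ba17] S. Banerjee, Non-standard real-analytic realizations of some rotations of the circle, *Ergodic Theory Dynam. Systems* 37 (2017); arXiv:1501.01531.

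[BB21] P. Berger and J. Bochi, On emergence and complexity of ergodic decompositions, *Adv. Math.* 390 (2021), 107904.

[Be24] P. Berger, Analytic pseudo-rotations II: a principle for spheres, disks and annuli, preprint, 2024.

[Be26] P. Berger, Analytic pseudo-rotations, *Ann. of Math.* 204 (2026), 221–263; arXiv:2210.03438.

[Bi41] G. D. Birkhoff, Some unsolved problems of theoretical dynamics, *Science* 94 (1941), 598–600.

[BK19] S. Banerjee and P. Kunde, Real-analytic AbC constructions on the torus, *Ergodic Theory Dynam. Systems* 39 (2019), 2643–2688.

[BT24] P. Berger and D. Turaev, Generators of groups of Hamiltonian maps, *Israel J. Math.* (2024).

[De25] Y. Delaporte, Analytic pseudo-rotations displaying ergodicity or emergence on the sphere and disk, arXiv:2507.13029.

[De26] Y. Delaporte, Analytic symplectomorphisms displaying minimal ergodicity on the sphere, cylinder and disk, arXiv:2603.06053.

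[FH77] A. Fathi and M. Herman, Existence de difféomorphismes minimaux, *Astérisque* 49 (1977), 37–59.

[Fl26] A. Florio, Sur les pseudo-rotations analytiques de surfaces (d'après Berger), *Séminaire Bourbaki*, exposé 1254, June 2026.

[He98] M. Herman, Some open problems in dynamical systems, *Proc. ICM Berlin 1998*, vol. II, 797–808.

[Ka73] A. Katok, Ergodic perturbations of degenerate integrable Hamiltonian systems, *Math. USSR Izv.* 7 (1973), 535–571.
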